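# Proof of the non-equilibrium phase transition in kicked and static open XY spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the phase diagram of the XY spin 1/2 chain with Lindblad baths at its ends, in a kicked or static transverse field, at arbitrary bath coupling. If the quasi-energy dispersion has no non-trivial stationary point and non-degenerate band edges, the steady covariance matrix decays exponentially and is translation invariant up to boundary layers. If the dispersion is not monotone, the mean covariance at distances comparable to the chain length $n$ is of exact order $n^{-1/2}$, apart from explicitly listed degenerate cases. Near a generic critical point we find the correlation length in closed form and prove the critical exponent $\nu=1/2$.

*Introduction.* A quantum chain that meets its environment only at its ends can have a steady state whose correlations change qualitatively when a bulk parameter is varied. The standard example is the open XY chain. Prosen and Pižorn [1] found numerically that its correlations decay exponentially for $|h|>h_c=1-\gamma^2$. For $0<|h|<h_c$ they found a phase of long range magnetic correlations (LRMC). Prosen and Ilievski [2] reduced the periodically kicked chain to a discrete Lyapunov equation and found, again numerically, a re-entrant phase diagram. Both papers locate the LRMC phase by a heuristic rule: the quasi-particle dispersion must have a stationary point other than $\kappa=0,\pi$.

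The lack of a proof was noted in [3], and we know of none since. The closest analytical result [4] is perturbative in the bath coupling and the anisotropy. Its stated range $|\gamma|\ll n^{-2}$ excludes the thermodynamic limit at fixed parameters. Results on chains without pairing [5,6] and on normal modes [7] do not cover the transition, and later studies of driven chains rely on the heuristic rule or on numerics [8,9]. Scattering theory is an established tool for chains between infinite reservoirs [10]. Fraenkel and Goldstein [11] showed that coherent scattering at an impurity creates long range correlations, and our mechanism is related to theirs, with the bath as the scatterer.

In this Letter we prove the rule for both chains. A state that is translation invariant in the bulk must satisfy a finite set of flux balance equations at each quasi-energy. With one open channel these equations have a unique solution, from which we construct the steady state. With several channels they are overdetermined. We show that they are then inconsistent for every choice of polarized baths, and that this forces long range correlations. The proofs are given in the Supplementary Material.

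*Stationary Floquet state.* We take the model of [1,2],

$$H(t)=\sum_{j=1}^{n-1}\Big(\tfrac{1+\gamma}{2}\sigma^x_j\sigma^x_{j+1}+\tfrac{1-\gamma}{2}\sigma^y_j\sigma^y_{j+1}\Big)+h(t)\sum_{j=1}^n\sigma^z_j,\qquad 0<|\gamma|<1 .$$

The field is kicked, $h(t)=h\tau\sum_m\delta(t-m\tau)$, or static, $h(t)=h$. The dissipator $\sum(2L\rho L^\dagger-\{L^\dagger L,\rho\})$ has Lindblad operators $\sqrt{\Gamma^{\rm L}_{1,2}}\,\sigma_1^\pm$ and $\sqrt{\Gamma^{\rm R}_{1,2}}\,\sigma_n^\pm$. For $X={\rm L,R}$ define the rates $\Gamma_X=\Gamma_1^X+\Gamma_2^X>0$ and the polarizations $\mu_X=(\Gamma^X_2-\Gamma^X_1)/\Gamma_X$. Put $s=\sqrt{1-\gamma^2}$.

Let $\Psi_j=(c_j,c_j^\dagger)^T$ be the Jordan–Wigner fermions. The $2\times2$ blocks $C_{jl}=2\langle\Psi_j\Psi_l^\dagger\rangle-\delta_{jl}$ form the covariance matrix, which differs from the Majorana covariance of [2] by an on-site rotation. It obeys $\|C\|\le1$ and

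$$\dot C=-i[\mathsf H,C]+\sum_X\Gamma_X\big(2\mu_XZP_X-\{P_X,C\}\big),$$

$$(\mathsf H\psi)_j=B\psi_{j+1}+B^T\psi_{j-1}+2h(t)Z\psi_j,\qquad B=\begin{pmatrix}1&\gamma\\-\gamma&-1\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

Here $P_X$ projects on the end site. Let $Q_n(t,t')$ be the propagator of $\dot\psi=(-i\mathsf H-\sum_X\Gamma_XP_X)\psi$, and let $Q_n$ be its value over one period, taken just after the kicks. The stationary Floquet state is Gaussian, and its covariance solves [2]

$$C-Q_nCQ_n^*=S_n:=2\sum_X\mu_X\Gamma_X\int_0^\tau Q_n(\tau,t)ZP_XQ_n(\tau,t)^*\,dt. \tag{1}$$

On the infinite chain the one-period propagator $U$ has a symbol $T(\kappa)\in SU(2)$. Its eigenvalues $e^{\mp i\theta}$ satisfy $\cos\theta=F(\cos\kappa)$. With $\epsilon^2=\gamma^2+s^2x^2$,

$$F_{\rm kicked}(x)=\cos 2\tau h\,\cos2\tau\epsilon-\sin2\tau h\,\frac{x\sin2\tau\epsilon}{\epsilon},\qquad F_{\rm static}(x)=\cos\Big(2\tau\sqrt{\epsilon^2+2hx+h^2}\Big).$$

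This is the dispersion of [1,2] up to $\kappa\to\pi-\kappa$. In the static case we choose $\tau$ so small that the argument of the cosine stays below $\pi$ on $[-1,1]$. Then $F'$ can vanish on that interval only at $x=-h/h_c$.

*Boundary equations.* Consider the half-infinite chain $j\ge1$ with one bath $(\Gamma,\mu)$. Let $Q$ and $\mu S$ be the analogues of $Q_n$ and $S_n$. We write $\mathrm{Op}f$ for the block Toeplitz matrix with symbol $f(\kappa)$.

For $\lambda=e^{-i\theta}$ on the unit circle, let $N$ be the number of roots of $F(x)=\cos\theta$ in $[-1,1]$, with multiplicity. The band $\Sigma$ is the set where $N\ge1$. We call $\lambda\ne\pm1$ *regular* if all these roots are simple and interior. Each root is then a *channel* carrying two modes of opposite velocity. We label the $2N$ modes by $k$, with wave numbers $\kappa_k$, unit spinors $u_k$ and velocities $v_k=d\theta/d\kappa$.

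**Lemma 1.** *The polynomially bounded solutions of $Q^*\phi=\lambda^{-1}\phi$ form an $N$-dimensional space $\mathcal V(\lambda)$. For regular $\lambda$, each is a sum $\sum_k\hat\phi_ke^{i\kappa_kj}u_k$ plus an exponentially decaying term. If $f$ is analytic and commutes with $T$, and $f_k$ is its eigenvalue on mode $k$, then*

$$\Omega_f(\phi,\phi'):=\big\langle\phi,(\mathrm{Op}f-Q\,\mathrm{Op}f\,Q^*)\phi'\big\rangle=\sum_kf_kv_k\,\overline{\hat\phi_k}\,\hat\phi'_k. \tag{2}$$

*The form $\Omega_1$ is positive definite on $\mathcal V(\lambda)$ for all $\lambda\in\Sigma$.*

If $C$ is to equal $\mathrm{Op}f$ up to boundary layers, Eq. (1) therefore demands

$$\sum_kf_kv_k\,\overline{\hat\phi_k}\,\hat\phi'_k=\mu\langle\phi,S\phi'\rangle\qquad\text{for all }\phi,\phi'\in\mathcal V(\lambda) \tag{3}$$

at the left end. The mirror image of (3) must hold at the right end, where the reflection is $\psi_j\to Z\psi_{n+1-j}$. These are $2N^2$ equations for $2N$ unknowns.

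*Phase diagram of the open XY chain.* All constants below may depend on the parameters of the model, but not on $n,j,l$.

**Theorem 1 (short range phase).** *Suppose $F'\neq0$ on $[-1,1]$. Then Eqs. (3) define a symbol $f$ that is analytic near the real axis, and for some $r>0$*

$$\|C_{jl}-(\mathrm{Op}f)_{jl}\|\lesssim e^{-r(j+l)}+e^{-r(2n-j-l)}.$$

*In particular, $C_{jl}$ decays exponentially in $|j-l|$, uniformly in $n$.*

**Theorem 2 (LRMC phase).** *Suppose $F'$ changes sign in $(-1,1)$ and $(\mu_{\rm L},\mu_{\rm R})\ne(0,0)$. Suppose also $\sin2\tau h\neq0$ (kicked) or $h\ne0$ (static). Then there is $\delta>0$, independent of the baths, such that for large $n$*

$$\frac1{n^2}\sum_{|j-l|\ge\delta n}\|C_{jl}\|\asymp n^{-1/2}. \tag{4}$$

*Moreover, there is a finite-range spin observable $O$ whose translates satisfy*

$$\frac1{n^2}\sum_{|j-l|\ge\delta n}\big|\langle O_jO_l\rangle-\langle O_j\rangle\langle O_l\rangle\big|\asymp n^{-1}. \tag{5}$$

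*In the static chain $O$ is the energy density. If $F'$ has only one zero in $(-1,1)$ and $F(1)\ne F(-1)$, then every $\delta\in(0,1)$ is allowed.*

For the static chain, Theorem 1 covers $|h|>h_c$, and Theorem 2 covers $0<|h|<h_c$ with any $\delta$. Unpolarized baths give $C=0$, and the excluded kick strengths are the antiresonances of [2]. The $1/n$ law reported in [2] is the scale of spin correlators, which are quadratic in $C$. The covariance itself is larger, by (4).

In the short range phase, define the bulk correlation length by $\xi^{-1}=-\limsup_{j\to\infty}j^{-1}\ln\|(\mathrm{Op}f)_{j,1}\|$. We call a critical point *generic* if $F'(1)=0\ne F''(1)$, $F'\ne0$ on $[-1,1)$, and $|F|<1$ on $[-1,1]$. Critical points at $x=-1$ reduce to this case by $h\to-h$.

**Theorem 3 (correlation length).** *Fix the baths and a generic critical point. For nearby parameters in the short range phase, let $x_*>1$ be the second root of $F(x)=F(1)$ near $1$. Then $\xi^{-1}\ge\operatorname{arccosh}x_*$. Unless $(\mu_{\rm L},\mu_{\rm R})$ lies on one exceptional line through the origin (if such a line exists),*

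$$\cosh\xi^{-1}=x_*. \tag{6}$$

Since $x_*-1\simeq-2F'(1)/F''(1)$, a transversal approach to the critical point gives $\xi\asymp|h-h_c|^{-1/2}$, that is, $\nu=1/2$. For the static chain, (6) reads $\cosh\xi^{-1}=2|h|/h_c-1$. The length is set by the threshold of the second channel, rather than by the imaginary stationary point $\kappa^*$ used in the heuristic argument. Asymptotically $\xi^{-1}=\sqrt2\,|\kappa^*|$.

*Conclusions.* The number of open channels decides the phase of the open XY chain, whatever the strength of the baths. The argument also gives the bulk steady state of the short range phase, the size of the order parameter and the critical exponent. It does not treat the critical surface itself, where $F'$ vanishes without changing sign. For the particular correlator $\langle\sigma^z_j\sigma^z_l\rangle-\langle\sigma^z_j\rangle\langle\sigma^z_l\rangle=\det C_{jl}$, we obtain exponential decay in one phase and the upper bound in (5) in the other, but no lower bound.

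## Supplementary Material: Proofs

### A. The half-infinite chain (Lemma 1)

Let $\ell^2_r$ have the norm $\|\psi\|_r=\|e^{rj}\psi\|$. By the Dyson series, all propagators are bounded on every $\ell^2_r$. Altering the chain at one site changes them by a matrix whose entries decay faster than any exponential away from that site. In particular, $Q-\mathrm{Op}T$ is compact on each $\ell^2_r$.

We use the Gohberg–Krein theorem [12]. A block Toeplitz operator with continuous symbol is Fredholm if the determinant of the symbol has no zeros, and its index is minus the winding number of that determinant. Here

$$\det(\lambda-T(\kappa))=2\lambda[\cos\theta-F(\cos\kappa)].$$

So if no root lies on the ellipse $\cos(\mathbb R+ir)$, then $\lambda-Q$ is Fredholm on $\ell^2_{\pm r}$ with index $\mp N$, where $N$ counts the enclosed roots. Since $F$ is entire and nonconstant, all small $r>0$ are admissible. Off the band, $r=0$ is admissible too.

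We also have *observability*. If a solution has $\psi_1(t)=0$ on $(0,\tau)$, the equation of motion gives $\psi_2=\psi_3=\dots=0$, because $B$ is invertible. Together with

$$\|\psi\|^2-\|Q\psi\|^2=2\Gamma\int_0^\tau\|\psi_1(t)\|^2dt,$$

this shows that $Q$ has no $\ell^2$ eigenvalue on the unit circle. The same holds for $Q_n$, so (1) has a unique solution. Thus $\lambda-Q$ is invertible on $\ell^2$ for $|\lambda|\ge1$, $\lambda\notin\Sigma$. On $\Sigma$ it is injective on $\ell^2_r$. Its cokernel $\mathcal V(\lambda)=\ker(Q^*-\lambda^{-1})\subset\ell^2_{-r}$ therefore has dimension $N$ and, at fixed $r$, depends analytically on $\lambda$.

Extend $\phi\in\mathcal V$ by zero to $\mathbb Z$. Then $(U^*-\lambda^{-1})\phi$ decays faster than any exponential. Invert by Fourier transformation and move the contour from one of the lines $|\mathrm{Im}\,\kappa|=r$ to the other. This gives $\phi=\phi^{\rm as}+\phi^{\rm rem}$, where $\phi^{\rm as}$ is the sum of residues and is a bulk solution. Both parts are analytic in $\lambda$, and

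$$\|\phi^{\rm rem}\|_r\lesssim\|\phi\|_{-r} \tag{A1}$$

locally uniformly in $\lambda$. For regular $\lambda$ the residues are the Bloch waves of Lemma 1.

Each $\phi\in\mathcal V$ is the initial value of a solution of

$$i\dot\phi=(\mathsf H+gP_1)\phi,\qquad\phi(t+\tau)=\lambda\phi(t), \tag{A2}$$

with $g=i\Gamma$. For $|\lambda|=1$ we thus have

$$\Omega_1(\phi,\phi')=2\Gamma\!\int_0^\tau\!\phi_1^*\phi_1'\,dt,\qquad\langle\phi,S\phi'\rangle=2\Gamma\!\int_0^\tau\!\phi_1^*Z\phi_1'\,dt .$$

Observability makes $\Omega_1$ positive definite.

To prove (2), note that $\mathrm{Op}f-Q\,\mathrm{Op}f\,Q^*$ is exponentially localized at the boundary, because $TfT^*=f$. Hence

$$\Omega_f(\phi,\phi')=\lim_{\eta\downarrow0}\big\langle\phi,\mathrm{Op}f\,(1-\lambda Q^*)e^{-\eta j}\phi'\big\rangle .$$

The vector $(1-\lambda Q^*)e^{-\eta j}\phi'$ equals

$$\eta e^{-\eta j}\sum_k\hat\phi'_ke^{i\kappa_kj}(-i\lambda)\,\partial_\kappa T^{-1}(\kappa_k)u_k,$$

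up to $O(\eta)$ in $\ell^1$. The Abel mean removes terms with different wave numbers. Finally, $-i\lambda u_k^*(\partial_\kappa T^{-1})u_k=v_k$. ∎

### B. The short range phase (Theorem 1)

*Step 1: the symbol.* Here $F$ is univalent near $[-1,1]$. For small fixed $r$, the space $\mathcal V(\lambda)$ is therefore a line for all $\lambda$ near $\Sigma$. The velocity operator

$$V(\kappa)=\frac{F'(\cos\kappa)\sin\kappa}{1-F(\cos\kappa)^2}\,\frac{T^{-1}-T}{2i}$$

commutes with $T$ and has eigenvalue $v_k$ on mode $k$. It is analytic on the real axis. Indeed, the denominator can vanish only at $\kappa=0,\pi$, and only to second order. There $T=\pm1$, so the numerator also vanishes to second order.

Let $\phi$ span $\mathcal V(\lambda)$, with $\|\phi\|_{-r}=1$. For regular $\lambda$, Eq. (2) gives

$$\Omega_1=v(|\hat\phi_+|^2-|\hat\phi_-|^2),\qquad\Omega_V=v^2(|\hat\phi_+|^2+|\hat\phi_-|^2).$$

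By (A1), $\phi^{\rm as}_1$ is bounded uniformly on $\Sigma$, and hence so is $\big||\hat\phi_+|-|\hat\phi_-|\big|$. Therefore $\Omega_1\lesssim\sqrt{\Omega_V}$. By continuity, $\Omega_V>0$ on all of $\Sigma$, including its edges.

With $f=\alpha(T)+\beta(T)V$, Eqs. (3) become

$$\alpha\Omega_1^{\rm L}+\beta\Omega_V^{\rm L}=\mu_{\rm L}\langle\phi,S\phi\rangle^{\rm L},\qquad\alpha\Omega_1^{\rm R}-\beta\Omega_V^{\rm R}=\mu_{\rm R}\langle\phi,S\phi\rangle^{\rm R}. \tag{B1}$$

The superscripts indicate the half-line problem with rate $\Gamma_{\rm L}$ or $\Gamma_{\rm R}$. The determinant of (B1) is strictly negative on $\Sigma$. So $\alpha$ and $\beta$ are holomorphic near $\Sigma$, and $f$ is analytic.

*Step 2: the boundary layer.* Write $\mathcal LM=M-QMQ^*$ and $E=\mu S-\mathcal L\,\mathrm{Op}f$. After decreasing $r$, the operator $E$ is bounded from $\ell^2_{-r}$ to $\ell^2_r$. By (B1) and continuity, $\langle\phi,E\phi\rangle=0$ for $\phi\in\mathcal V(\lambda)$ and all $\lambda\in\Sigma$. We construct an exponentially localized $Y$ with $\mathcal LY=E$.

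Put $A=1-Q/\lambda$ and $G=A^{-1}$, and write $M^\dagger(\lambda)=M(1/\bar\lambda)^*$. On $\ell^2_r$, the operator $A$ is injective with closed range for $\lambda\in\Sigma$. It therefore has the left inverse $J=(A^\sharp A)^{-1}A^\sharp$, holomorphic near $\Sigma$, where $A^\sharp(\lambda)$ is the $\ell^2_r$-adjoint of $A(1/\bar\lambda)$.

The projection $\Pi=1-AJ$ obeys $\Pi A=0$, so $\Pi^\dagger$ maps into $\mathcal V$. Hence $\Pi E\Pi^\dagger=0$ on $\Sigma$, and near $\Sigma$ by analyticity. It follows that

$$E=AE_2+E_1A^\dagger,\qquad E_2=JE,\quad E_1=\Pi EJ^\dagger .$$

Let $\mathcal C_0$ be the unit circle with a slight enlargement of $\Sigma$ removed. Let $\mathcal C_+$ be the removed part pushed slightly outwards with its endpoints fixed, and let $\mathcal C_-$ be its reflection in the circle. Define

$$Y=\Big[\int_{\mathcal C_0}GEG^\dagger+\int_{\mathcal C_+}GE_1+\int_{\mathcal C_-}E_2G^\dagger\Big]\frac{d\lambda}{2\pi i\lambda}.$$

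On $\mathcal C_0\cup\mathcal C_+$, the resolvent $G$ is bounded on $\ell^2$. It is also bounded on $\ell^2_{r'}$ for small $r'>0$, because $e^{r'j}Qe^{-r'j}\to Q$ in norm (the Combes–Thomas argument). Thus $\|Y_{jl}\|\lesssim e^{-r'(j+l)}$.

From $\mathcal LM=AM+MA^\dagger-AMA^\dagger$ we get

$$\begin{aligned}\mathcal L(GEG^\dagger)&=GE+EG^\dagger-E,\\ \mathcal L(GE_1)&=GE+(E_1-E_2-E_1A^\dagger),\\ \mathcal L(E_2G^\dagger)&=EG^\dagger+(E_2-E_1-AE_2).\end{aligned}$$

The two brackets are holomorphic near $\Sigma$. Their contours can be moved back to the circle, where they add up to $-E$. The closed integrals of $G$ and $G^\dagger$ both equal $1$. Hence $\mathcal LY=E+E-E=E$.

*Step 3: a resolvent bound.* We claim that $G_n=(1-Q_n/\lambda)^{-1}$ satisfies $\sup_{|\lambda|=1}\|G_n\|=e^{o(n)}$. Fix $\lambda$ and an arbitrarily small admissible $r>0$. On $\ell^2_{-r}$, the operator $A$ is Fredholm, and no nonzero element of its kernel has $\psi_1(t)\equiv0$. Therefore

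$$\|\psi\|_{-r}\lesssim\|A\psi\|_{-r}+\|\psi_1(\cdot)\|_{L^2(0,\tau)},$$

uniformly for nearby $\lambda$.

Apply this to $\psi=G_nb$, extended by zero. Replacing $Q$ by $Q_n$ costs $O(e^{-rn}\|\psi\|)$. The last term is then controlled by $\|\psi\|^2-\|Q_n\psi\|^2\le2\|b\|\|\psi\|$. Use the resulting bound on the left half of the chain and its mirror image on the right half:

$$\|\psi\|\lesssim e^{rn/2}\big(\|b\|+\sqrt{\|b\|\|\psi\|}\big)+e^{-rn/2}\|\psi\| .$$

So $\|G_n\|\lesssim e^{rn}$. Compactness of the circle proves the claim.

*Step 4: the finite chain.* The truncation $C'$ of $\mathrm{Op}f+Y^{\rm L}+Y^{\rm R}$ to $n$ sites solves (1) with an error $\mathcal E$ that is exponentially small in $n$. By Parseval's identity,

$$C'-C=\int G_n\mathcal EG_n^*\,\frac{d\theta}{2\pi}.$$

This is exponentially small by Step 3, which proves the theorem. ∎

### C. Inconsistency of the boundary equations

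**Lemma 2.** *Under the hypotheses of Theorem 2, let $I$ be an open regular arc with $N\ge2$. Then Eqs. (3), taken at both ends, have no solution for $\lambda\in I$ outside a discrete set. No ratio of the speeds of two different channels is constant on $I$.*

The scattering data on $I$ are not explicit. We therefore continue them to $\lambda\to\infty$, where they can be computed.

*Step 1: a bilinear form of (3).* For a $2\times2$ matrix $O$, define

$$[\psi,\phi]_O=\lambda^{-1}\!\int_0^\tau\!\psi(\tau-t)^TO\phi(t)\,dt,\qquad W(\psi,\phi)=[\psi_j,\phi_{j+1}]_B-[\psi_{j+1},\phi_j]_{B^T}.$$

For two bulk solutions with multiplier $\lambda$, the Wronskian $W$ is independent of $j$. To see this, integrate $\partial_t(\psi_j(\tau-t)^T\phi_j(t))$ over a period and use that $\mathsf H$ and the kick are symmetric. The form $W$ is antisymmetric, and it pairs a Bloch wave only with its mirror image. The boundary term in (A2) amounts to the condition $B^T\phi_0=g\phi_1$. So solutions with couplings $g'$ and $g$ have $W=(g'-g)[\psi_1,\phi_1]_1$.

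For $|\lambda|=1$, the time reversal $\psi(t)=\lambda\overline{\phi(\tau-t)}$ changes $g$ to $-g$. It turns $iW$ into the current integrated over a period, which equals $v_k$ on a normalized mode. Hence (3) says that

$$\mathcal R(\psi,\phi):=-W(\psi^{\rm as},f\phi^{\rm as})-2g\mu[\psi_1,\phi_1]_Z$$

vanishes for all solutions $\psi,\phi$ with couplings $-g,g$.

Write the incoming wave of channel $a$ as $\Phi_{a,j}(t)=z_a^{1-j}u_a(t)$. On continuing to $|\lambda|>1$, we have $|z_a|<1$. Let $\phi_a^{\pm g}$ be the solution of (A2) with coupling $\pm g$ whose only incoming wave is $\Phi_a$. For $|\lambda|>1$ it equals $\Phi_a$ plus an $\ell^2$ vector, obtained by applying the resolvent of the one-period propagator to a localized source. This resolvent is meromorphic in $|\lambda|>1$, by the analytic Fredholm theorem. In particular, the map from solutions to incoming amplitudes is not identically singular, so $\phi_a^{\pm g}$ is also meromorphic across $I$.

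Put

$$M^g_{ba}=-W(\Phi_b,\phi^g_a)=[u_b,\phi^g_{a,1}]_{g-z_bB},\qquad q_{ba}=[\phi^{-g}_{b,1},\phi^g_{a,1}]_Z .$$

Since $W(\phi_b^g,\phi^g_a)=0$, the matrix $M^g$ is symmetric. Write $M^{\pm g}=m\pm gd$. Write the outgoing and incoming values of $f$ in channel $a$ as $f^\pm_a=\alpha_a\pm\beta_a$. Then

$$\begin{aligned}R_{ba}:=\mathcal R(\phi_b^{-g},\phi_a^g)&=f_b^+M^g_{ba}-f_a^-M^{-g}_{ba}-2g\mu q_{ba}\\&=(\alpha_b-\alpha_a+\beta_a+\beta_b)m_{ba}+(\alpha_a+\alpha_b+\beta_b-\beta_a)gd_{ba}-2g\mu q_{ba}.\end{aligned} \tag{C1}$$

At the right end, $\beta$ changes sign. We determine $\alpha_a,\beta_a$ from $R_{aa}=0$ at both ends. It then suffices to show that $R_{ab}$ and $R_{ba}$, for $a\ne b$, do not both vanish identically at the left end.

*Step 2: Bloch waves at large $\lambda$.* Gross's star theorem [13] states that a regular branch of the inverse of an entire function continues along almost every ray. We may thus continue all $N$ roots along a non-real ray $\cos\theta\to\infty$, with $|\lambda|>1$. Since $F$ is entire, the roots tend to infinity, so $z_a\to0$. All quantities in (C1) continue meromorphically along this path.

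The real unit eigenvectors $Be_\pm=\pm se_\pm$ can be chosen so that

$$e_+^Te_-=-\gamma,\qquad e_\pm^TZe_\pm=\pm s,\qquad e_+^TZe_-=0,\qquad Ze_\pm=\pm(e_\pm+\gamma e_\mp)/s .$$

The kick $K=e^{-2i\tau hZ}$ acts as $Ke_\pm=K_\pm e_\pm\pm\zeta e_\mp$, where

$$K_\pm=\cos2\tau h\mp is^{-1}\sin2\tau h,\qquad\zeta=-i\gamma s^{-1}\sin2\tau h .$$

In the static case we set instead $K_\pm=1$ and $\zeta=-2i\gamma\tau h/s$. In both cases $|K_+|=|K_-|\ge1$ and $\zeta\neq0$.

Between kicks, $i\dot u_a=(B/z_a+B^Tz_a)u_a$, with an extra term $2hZ$ in the static case. Let $e^{\pm p_at}$ be the two exponential solutions. Since $\lambda\to\infty$, we have $\mathrm{Re}\,p_a\to\infty$. The growing solution is close to $e_\varepsilon$ for a fixed sign $\varepsilon=\varepsilon_a$. We abbreviate $e_{\pm a}=e_{\pm\varepsilon_a}$ and $K_a=K_{\varepsilon_a}$. Perturbation theory in $z_a$ gives

$$z_a=\frac{\varepsilon_as}{ip_a}+O(p_a^{-2}),\qquad\lambda=K_ae^{\tau p_a}[1+O(p_a^{-2})], \tag{C2}$$

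and, with a suitable normalization on $0<t<\tau$,

$$u_a=e^{p_at}\big[e_a+O(p_a^{-2})\big]+e^{-p_at}\big[\varepsilon_a\zeta K_a^{-1}e_{-a}+O(p_a^{-2})\big]\quad\text{(kicked)},$$

$$u_a=e^{p_at}\Big[e_a+\frac{\varepsilon_a\zeta}{2\tau p_a}e_{-a}+O(p_a^{-2})\Big]\quad\text{(static)}.$$

Along the path $\arg\lambda$ converges, so $\mathrm{Im}\,p_a$ is bounded. Writing $p$ for either exponent,

$$\tau(p_a-p_b)=i\Delta+O(p^{-2}),\qquad\Delta\in\mathbb R,\qquad e^{i\Delta}=K_b/K_a .$$

Two distinct channels are of one of two types.

* *Equal signs.* This occurs only in the kicked chain. Then $\Delta\in2\pi\mathbb Z\setminus\{0\}$, because $\log\lambda$ in (C2) is a univalent function of $p$ and $z_a\ne z_b$.
* *Opposite signs.* In the kicked chain $e^{i\Delta}\ne1$. In the static chain the sum of the two roots is constant, so the signs are always opposite, and $\Delta=0$.

Suppose a ratio of speeds were constant. Then $\log z_b$ would be an affine function of $\log z_a$, and (C2) would force $z_b=-z_a$. This makes $F$ even, contrary to the hypothesis on $h$. The second claim of the lemma follows.

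*Step 3: the matrix elements.* Direct integration gives, for both chains,

$$[u_b,u_a]_O=\frac{\tau}{K_b}\frac{e^{i\Delta}-1}{i\Delta}\,e_b^TOe_a+\frac{\zeta}{2pK_aK_b}\big(\varepsilon_ae_b^TOe_{-a}+\varepsilon_be_{-b}^TOe_a\big)+O(p^{-2}). \tag{C3}$$

The difference $\phi_a^g-\Phi_a$ solves (A2) with the source $(g-z_aB^T)u_a(t)$ on site $1$. In Duhamel's formula, times $t'<0$ contribute $O(p^{-1})$. For $0<t'<t$ the propagator is $1+O(t-t')$. Hence

$$\phi^g_{a,1}(t)=(1-ig/p)\,u_a(t)+O(p^{-2}e^{t\,\mathrm{Re}\,p})+O(p^{-1}).$$

Both error terms contribute $O(p^{-2})$ to the pairings. Up to $O(p^{-2})$, therefore,

$$d_{ba}=[u_b,u_a]_1,\qquad q_{ba}=[u_b,u_a]_Z,\qquad m_{ba}=\frac ip(\Gamma^2+\varepsilon_a\varepsilon_bs^2)\,d_{ba}. \tag{C4}$$

Set $\Lambda=\Gamma+s^2/\Gamma$. The diagonal equations become

$$\alpha_a\pm\beta_a\Big[\frac{\Lambda_X}{p}+O(p^{-2})\Big]=\mu_X\Big[\varepsilon_as+\frac{\zeta\gamma s}{\tau pK_a}+O(p^{-2})\Big],$$

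with the upper sign for $X={\rm L}$. They have a unique solution, with

$$\alpha_a=O(1),\qquad\beta_a=\varepsilon_as\,\frac{\mu_{\rm L}-\mu_{\rm R}}{\Lambda_{\rm L}+\Lambda_{\rm R}}\,p_a+O(1). \tag{C5}$$

If $\mu_{\rm L}=\mu_{\rm R}=\mu$, then more precisely

$$\beta_a=O(p^{-1}),\qquad\alpha_a=\mu\Big[\varepsilon_as+\frac{\zeta\gamma s}{\tau pK_a}\Big]+O(p^{-2}). \tag{C6}$$

For $a\ne b$, Eqs. (C3) and (C4) give the following, again up to $O(p^{-2})$:

$$\text{equal signs:}\quad d_{ba}=-\frac{\varepsilon_a\zeta\gamma}{pK_a^2},\qquad m_{ba}=q_{ba}=q_{ab}=0;$$

$$\text{opposite signs:}\quad d_{ba}=-\frac{\gamma\tau}{K_b}\frac{e^{i\Delta}-1}{i\Delta}\neq0,\qquad q_{ba}=q_{ab}=-\frac{\zeta s}{pK_+K_-}.$$

*Step 4: the residuals.* There are four cases.

1. Let $\mu_{\rm L}\ne\mu_{\rm R}$, with opposite signs. Then $|\beta_b-\beta_a|\asymp|p|$, so $|R_{ba}-R_{ab}|\asymp|p|$.

2. Let $\mu_{\rm L}\ne\mu_{\rm R}$, with equal signs. Then $\beta_a$ and $\beta_b$ are values of one holomorphic function of $p$, for which (C5) holds throughout the sector $|\arg p|<\pi/4$. By Cauchy's estimate, its derivative tends to a nonzero constant. Since $\Delta\ne0$, the difference $\beta_b-\beta_a$ has a nonzero limit. Thus $|R_{ba}-R_{ab}|\asymp|p|^{-1}$.

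3. Let $\mu_{\rm L}=\mu_{\rm R}\ne0$, with equal signs. Then $R_{ba}+R_{ab}=4\mu\varepsilon_as\,g\,d_{ba}+O(p^{-2})$, which has order $|p|^{-1}$.

4. Let $\mu_{\rm L}=\mu_{\rm R}\ne0$, with opposite signs. Inserting (C6) and $K_a/K_b=e^{-i\Delta}$ into (C1) gives
$$R_{ba}+R_{ab}=\frac{4g\mu\zeta s}{pK_+K_-}\Big(1-\gamma^2\frac{\sin\Delta}{\Delta}\Big)+O(p^{-2}).$$
The bracket is at least $1-\gamma^2>0$.

In every case, one of the residuals is a meromorphic function that does not vanish identically. Its zeros on $I$ are therefore discrete. ∎

### D. The LRMC phase (Theorem 2)

The upper bound in (4) follows from $\|C\|_{\rm HS}^2\le2n$ and the Cauchy–Schwarz inequality. For the lower bound we construct a test operator.

Since $F'$ changes sign, a regular arc with $N\ge2$ exists. By Lemma 2, it has a compact subarc on which every ratio of channel speeds differs from $1$ and has nonzero derivative. On this subarc, the ratios of a smaller to a larger speed lie in an interval $[\rho',\rho]\subset(0,1)$ that does not depend on the baths. Fix $\delta<1-\rho$.

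Under the last hypothesis of the theorem, there is a two-channel arc that ends where one root reaches $\pm1$ while the other stays interior. The ratio of speeds tends to zero there, so $\rho$ can be made arbitrarily small.

Shrink the arc so that the linear system (3) is inconsistent and has constant rank. There is then a linear combination of its equations, analytic in $\lambda$, whose left side vanishes for all $f$ and whose right side is $1$. Let it use the pairs $(\phi_i,\phi_i')$ at the left end. Choose a smooth bump $\chi$ on the arc with $\int\chi\,d\theta=1$, and set

$$A^{\rm L}=\int\chi(\theta)\sum_i|\phi_i'\rangle\langle\phi_i|\,d\theta .$$

Define $A^{\rm R}$ in the same way. Then $Q^*A^XQ=A^X$ on the respective half-lines, and $\sum_X\mu_X\operatorname{tr}(S^XA^X)=1$.

Insert the mode expansion of Lemma 1 into $A^{\rm L}$. The terms with equal modes form a Toeplitz matrix $\mathrm{Op}\,w$, whose symbol is smooth and commutes with $T$. The vanishing of the coefficient of each $f_k$ says precisely that $A^{\rm R}$ has the same Toeplitz part. Write $A^X=\mathrm{Op}\,w+D^X$.

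Terms of $D^{\rm L}$ that contain a remainder $\phi^{\rm rem}$ are $O((j+l)^{-\infty})$, by integration by parts in $\theta$. The other terms are oscillatory integrals with phase $\kappa_kj-\kappa_{k'}l$, $k\ne k'$. This phase is stationary only where $j/l=v_k/v_{k'}$. The stationary points are non-degenerate, because the ratio has nonzero derivative. Van der Corput's lemma [14] bounds such an integral by the inverse square root of the second derivative of the phase. Hence

$$\|D^{\rm L}_{jl}\|\lesssim(j+l)^{-1/2}.$$

Moreover, $D^{\rm L}_{jl}=O((j+l)^{-\infty})$ when $\min(j,l)/\max(j,l)$ stays away from $[\rho',\rho]$.

Let $\eta$ be a Lipschitz function equal to $1$ on $[0,1-2\delta']$ and to $0$ beyond $1-\delta'$. On the finite chain, put

$$A_{jl}=(\mathrm{Op}\,w)_{jl}+\eta\big(\max(j,l)/n\big)D^{\rm L}_{jl}+(\text{mirror term with }D^{\rm R}).$$

In $A-Q_n^*AQ_n$ the corner terms cancel up to $O(n^{-\infty})$, by the invariance of $A^X$. What remains comes from commuting $Q_n$ with the cutoff, which gains a factor $1/n$. The entries of $A-Q_n^*AQ_n$ are thus $O(n^{-3/2})$. They are $O(n^{-\infty})$ outside the union $\mathcal D$ of the region

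$$1-3\delta'\le\frac{\max(j,l)}n\le1-\frac{\delta'}2,\qquad\rho'-\delta'\le\frac{\min(j,l)}{\max(j,l)}\le\rho+\delta'$$

and its mirror image. For small $\delta'$, the set $\mathcal D/n$ lies compactly inside $\{0<x,y<1,\ |x-y|>\delta\}$. By (1),

$$1+o(1)=\operatorname{tr}(S_nA)=\operatorname{tr}\big(C(A-Q_n^*AQ_n)\big).$$

It follows that $\sum_{\mathcal D}\|C_{jl}\|\gtrsim n^{3/2}$. This proves (4), and also gives $\sum_{\mathcal D}\|C_{jl}\|^2\gtrsim n$.

To prove (5), let $o$ be a Hermitian, translation invariant, particle–hole odd operator of finite range. Put $O_j=\Psi^\dagger o_j\Psi$, where $o_j=\{P_j,o\}/2$ and $P_j$ projects on site $j$. This observable is even in the fermions, so it is local in the spins. For distant $j,l$, Wick's theorem gives the connected correlator

$$\langle O_j;O_l\rangle=-\tfrac12\operatorname{tr}(o_jCo_lC).$$

The upper bound in (5) follows from $\|C\|_{\rm HS}^2\le2n$.

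Choose a smooth symmetric function $0\le\omega\le1$, equal to $1$ on $\mathcal D/n$ and compactly supported in the open set above. Put $\tilde C_{jl}=\omega(j/n,l/n)C_{jl}$, extended by zero. This matrix has three properties:

* $\|\tilde C\|^2_{\rm HS}\asymp n$, by the bound on $\mathcal D$;
* $\|\tilde C\|\lesssim1$, by expanding $\omega$ in a Fourier series;
* $\|[U,\tilde C]\|_{\rm HS}\lesssim n^{-1/2}$, by (1).

Since $\omega$ varies slowly,

$$-2\sum_{j,l}\omega^2\langle O_j;O_l\rangle=\operatorname{tr}(o\tilde Co\tilde C)+O(1).$$

For $o=(U^{-1}-U)/2i$, the trace equals $\|o\tilde C\|_{\rm HS}^2+O(1)$. Let $\Pi$ be the spectral projector of $o$ on a small neighbourhood of zero. Then $\|\Pi\tilde C\|_{\rm HS}^2\le\|\tilde C\|^2\,n\operatorname{tr}(\Pi P_1)$. This is an arbitrarily small multiple of $n$, because $\sin\theta(\kappa)$ has finitely many zeros. Hence $\|o\tilde C\|^2_{\rm HS}\gtrsim n$.

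Truncating $o$ at a large fixed range changes the trace by an arbitrarily small multiple of $n$, which proves (5). In the static chain the same argument applies to $o=\mathsf H$, with no truncation. ∎

### E. The correlation length (Theorem 3)

Away from the band edges where $\cos\theta=F(1)$, Step 1 of Sec. B is stable under small changes of the parameters. So, outside a small neighbourhood of $\kappa=0$, the symbol $f$ is analytic in a strip of fixed width.

Near such an edge there are two roots $x_1$ and $x_2=\cosh y$ close to $1$. Both $\lambda$ and $x_1$ are analytic in $y^2$ and in the parameters. The two-dimensional space $\mathcal V$ has its asymptotic parts in a four-dimensional space $\mathcal B$ of bulk solutions. The lattice shift $e^{i\hat\kappa}$ acts cyclically on $\mathcal B$, because $\lambda$ is a simple eigenvalue of $T$.

The solution used in (B1) contains no $e^{+yj}$. It is selected by the single analytic linear condition

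$$(e^{i\hat\kappa}-e^{-y})(\cos\hat\kappa-x_1)\,\phi^{\rm as}=0. \tag{E1}$$

Write $f=\alpha+\beta\sin\kappa$ on channel $1$, and let $\Omega$ be the current form on $\mathcal B$. Then (B1) holds with $\Omega_V$ replaced by $\Omega(\phi^{\rm as},\sin\hat\kappa\,\phi^{\rm as})$.

We check that this system remains non-degenerate at the critical point with $y=0$. There $\hat\kappa$ is a single nilpotent block of size four, symmetric with respect to $\Omega$. The form $\Omega$ is positive on $\mathcal V$ and changes sign under reflection, so it has signature $(2,2)$. It vanishes on $\ker\hat\kappa^2=\operatorname{ran}\hat\kappa^2$, so this plane meets $\mathcal V$ only in $0$.

Hence (E1), which now reads $\hat\kappa^3\phi^{\rm as}=0$, selects a line in $\mathcal V$. On this line $\phi^{\rm as}=\hat\kappa\psi$ with $\hat\kappa^3\psi\ne0$, and

$$\Omega(\phi^{\rm as},\sin\hat\kappa\,\phi^{\rm as})=\Omega(\psi,\hat\kappa^3\psi).$$

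The right side is a Hermitian form of rank one, evaluated outside its kernel. It is therefore nonzero, with a sign that does not depend on $\Gamma$. So the determinant of (B1) is nonzero, and $\alpha,\beta$ are analytic in $y$ and in the parameters near this point.

As a function of $x_1=\cos\kappa$, the variable $y^2$ is analytic with a simple zero at $x_*$. The only possible singularities of $f$ near $\kappa=0$ are therefore branch points at $\kappa=\pm i\operatorname{arccosh}x_*$. This proves the inequality. Equality holds unless both $\alpha$ and $\beta$ are even in $y$.

Suppose they are even at the critical point, for $\mu_{\rm L}=\mu_{\rm R}\neq0$. Take $\mathrm{Re}\,y>0$ and $|\lambda|>1$, and use the notation of Sec. C for the two roots. Steps 2–4 there apply to them as well, since a generic critical point cannot have $F$ even. Condition (E1) selects $\phi_1^{\pm g}$. The same condition with $-y$ selects

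$$\phi_1^{\pm g}-t^{\pm}\phi_2^{\pm g},\qquad t^\pm=M^{\pm g}_{21}/M^{\pm g}_{22}.$$

Evenness means that $\mathcal R$ vanishes on this pair too, with the same $f_1^\pm$. Fix $f_2^\pm$ by $R_{22}=0$ at both ends. Then

$$t^+R_{12}+t^-R_{21}=0 .$$

At large $p$, Step 3 of Sec. C gives $t^+/t^-=1+O(p^{-1})$ and $R_{12},R_{21}=O(p^{-1})$. Hence $R_{12}+R_{21}=O(p^{-2})$, which contradicts cases 3 and 4 of Step 4.

The odd part of $(\alpha,\beta)$ is linear in $(\mu_{\rm L},\mu_{\rm R})$, so it vanishes on at most one line. Off that line, one of its Taylor coefficients is nonzero at the critical point, and by continuity it stays nonzero nearby. This proves (6). ∎
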